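\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Cn}{\mathcal{C}_n}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\ii}{\mathrm{i}}

\title{Antidiagonals and the symplectic arc algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rezazadegan's theorem that the symplectic arc algebra $H^n_s$ is isomorphic to Khovanov's arc algebra $H^n$ as a graded algebra over $\Z/2$. Any two of the Lagrangians involved are identified with explicit products of antidiagonals in $(\PP^1)^{2n}$. This determines the Floer groups as modules over the cohomology of $(\PP^1)^{2n}$. Associativity and Poincar\'e duality then leave only one possible product, so no holomorphic triangle has to be counted.
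\end{abstract}

\maketitle

\section{Introduction}

Seidel and Smith \cite{SS} attach to each crossingless matching $a$ of $2n$ points a Lagrangian submanifold $L_a$ of an affine variety. The Floer groups of these Lagrangians form the \emph{symplectic arc algebra}
\[
H^n_s=\bigoplus_{a,b}HF(L_a,L_b).
\]
The main result of Rezazadegan's paper \cite{Reza} is that, over $\Z/2$, this graded algebra is isomorphic to the algebra $H^n$ of Khovanov \cite{Kh}. The purpose of this paper is to give a simpler proof of that result (Theorem \ref{main}).

The proof has two independent parts. In Section \ref{rigid} we show by elementary algebra that $H^n$ is characterized by two properties. Each summand is a specified cyclic module over $H^*((\PP^1)^{2n})$, and certain multiplication pairings are nondegenerate. For $H^n_s$ the second property is Poincar\'e duality. The first concerns only two Lagrangians at a time, and we prove it in Sections \ref{anti} to \ref{iso}. The Seidel--Smith variety is an open subset of $(\PP^1)^{2n}$. If the $2n$ points are placed at the vertices of suitable regular polygons, the two Lagrangians can be taken to be products of antidiagonals, and these visibly meet cleanly.

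The proof in \cite{Reza} goes through the tangle invariant of \cite{RR1}. It uses quilted Floer theory for noncompact correspondences, the strip shrinking theorem of Wehrheim and Woodward, and the theorem of Fukaya and Oh on holomorphic triangles in cotangent bundles. Abouzaid and Smith \cite{AS1,AS2} later obtained the isomorphism over $\Z$. They work in Manolescu's Hilbert scheme model \cite{Man}, compute products in plumbing models and argue by induction on $n$. We use none of these tools. Apart from the construction in \cite{SS} and the formal properties of Floer cohomology, we need only Po\'zniak's description of the Floer complex of a clean intersection \cite{Poz}.

\begin{remark}
The closest earlier work is \cite{AS1,AS2}. The facts that the $L_a$ can be made to meet cleanly in pairs and that their Floer groups are cyclic modules are found there. So are the ideas of exploiting the central action of the ambient cohomology and of joining two matchings by a chain of neighbours. The description of the summands of $H^n$ by partial diagonals in $(S^2)^{2n}$ is Khovanov's \cite{Kh2}, and the generators of $H^n$ used below are well known (see for example \cite{Manion}). The embedding into $(\PP^1)^{2n}$ is a form of Kamnitzer's description of the Seidel--Smith variety by Hecke modifications \cite{Kam}; see also \cite{Boo}, where a related embedding is attributed to Woodward. We prove what we need of all these. Our contribution is the uniqueness statement of Section \ref{rigid} and the direct identification of the Lagrangians in Sections \ref{anti} and \ref{compare}.
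\end{remark}

Sections 2 and 3 recall the two algebras and list the results that we quote. Section 4 contains the proof. Coefficients are in $\F=\Z/2$ throughout, as in Rezazadegan's theorem. We do not treat the signs needed for the integral statement of \cite{AS2}.

\section{Khovanov's arc algebra}

\subsection{Crossingless matchings}\label{matchings}

A \emph{matching} is a set of $n$ disjoint embedded arcs in $\C$. Let $\Cn$ be the set of matchings in the upper half plane with endpoints $1,\dots,2n$, up to isotopy. We write $\{i,k\}$ for an arc joining $i$ and $k$; these numbers have opposite parity. Let $\bar b$ be the reflection of $b\in\Cn$ in the real axis. For $a,b\in\Cn$ the union $a\cup\bar b$ consists of disjoint circles, and we denote their number by $k(a,b)$.

We call $b,c\in\Cn$ \emph{neighbours} if they differ in exactly two arcs. These arcs then have the form
\begin{equation}\label{nb}
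\{i,k\},\{j,l\}\in b,\qquad \{i,l\},\{j,k\}\in c,\qquad i,j\text{ odd}.
\end{equation}
For any $a\in \Cn$, the points $i$ and $j$ lie on different circles in exactly one of $a\cup\bar b$ and $a\cup\bar c$. To see this, orient the arcs of $b,c$ from odd to even and those of $a$ from even to odd. Passing from $b$ to $c$ exchanges the heads of two edges, which either merges two cycles or splits one.

\subsection{The rings $H^n$}\label{Hn}

Let $\V=\F[X]/(X^2)$ be the Frobenius algebra with $\Delta(1)=1\otimes X+X\otimes 1$ and $\Delta(X)=X\otimes X$. Then
\[
H^n=\bigoplus_{a,b\in\Cn}H_{ab},\qquad H_{ab}=\V^{\otimes k(a,b)},
\]
with one tensor factor for each circle of $a\cup\bar b$. The element $1\otimes\dots\otimes1$ has degree $n-k(a,b)$, and each $X$ adds two to the degree. The product $H_{ab}\otimes H_{bc}\to H_{ac}$ is obtained by applying the TQFT of $\V$ to the cobordism which has one saddle for each arc of $b$. All other products vanish. Put
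\[
R=\F[x_1,\dots,x_{2n}]/(x_1^2,\dots,x_{2n}^2),\qquad \deg x_i=2,
\]
and let $R_{ab}$ be the quotient of $R$ in which $x_i=x_j$ whenever $i$ and $j$ lie on the same circle of $a\cup\bar b$. Let $x_i$ act on $H_{ab}$ as multiplication by $X$ on the circle through $i$. This makes $H_{ab}$ a free $R_{ab}$-module of rank one. The product is $R$-bilinear, because the three points labelled $i$ lie on one component of the cobordism.

\section{The symplectic arc algebra}

\subsection{The Seidel--Smith Lagrangians}\label{SSreview}

Everything in this subsection is from \cite{SS}. The slice $\Sn\subset\mathfrak{sl}_{2n}$ consists of the block companion matrices of the polynomials
\[
M(z)=z^nI-z^{n-1}y_1-\dots-y_n,\qquad y_1\in\mathfrak{sl}_2,\quad y_2,\dots,y_n\in\mathfrak{gl}_2 .
\]
We identify such a matrix with $M$. Its characteristic polynomial is $\det M(z)$. For a set $\mu\subset\C$ of $2n$ points with sum zero, let
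\[
\Y_\mu=\Big\{M\in\Sn:\ \det M(z)=\prod_{p\in\mu}(z-p)\Big\}.
\]
A general $\mu$ is first translated to have sum zero. The K\"ahler form is $\omega=-dd^c\psi$, where the exhausting function $\psi$ is a sum of smoothings of $|u|^{\alpha/k}$. Here $\alpha>n$ is fixed and $u$ runs over the coordinates of $y_k$, for $k=1,\dots,n$. The smoothing is an auxiliary choice. We take it to depend only on $k$ and $|u|$.

A path in the space of such $\mu$ gives a (rescaled) parallel transport map, which is a symplectic embedding of any prescribed compact subset of the first fibre into the last.

A matching $\wp$ with endpoints $\mu$ gives a Lagrangian $L_\wp\cong(S^2)^n$ in $\Y_\mu$ by induction on $n$, starting from a point. Let the endpoints of one arc collide along that arc at a point $\nu$. The resulting path ends in a disc of polynomials $((z-\nu)^2+f)\,g(z)$ with coordinate $f$. We multiply $f$ by a phase, if necessary, so that the path arrives through $f>0$. On the preimage of this disc in $\Sn$, the function $f$ is Morse--Bott, with critical set $\{M(\nu)=0\}$ of complex codimension three. The substitution $M=(z-\nu)M'$ and parallel transport identify this set with the fibre of $\mathcal S_{n-1}$ over the other $2n-2$ points. It therefore contains the Lagrangian of the other $n-1$ arcs. Take the stable manifolds of the points of that Lagrangian for the flow of $-\nabla\operatorname{Re}f$, and intersect their union with a small positive level of $f$. Transporting the result back along the path gives $L_\wp$.

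Write $\simeq$ for Lagrangian isotopy. Since our Lagrangians are simply connected, they are exact and such isotopies are Hamiltonian. We use two properties of the construction \cite[Section 4(B) and Lemma 48]{SS}.
\begin{itemize}
\item[(S1)] If $\wp_t$ is an isotopy of matchings, then parallel transport along the path of endpoints takes $L_{\wp_0}$ to a Lagrangian isotopic to $L_{\wp_1}$.
\item[(S2)] Sliding one arc over another does not change $L_\wp$ up to isotopy. In particular $L_b\simeq L_{\bar b}$ for $b\in\Cn$.
\end{itemize}

\subsection{The rings $H^n_s$}\label{Hs}

Let $\Y=\Y_{\{1,\dots,2n\}}$. The algebra $H^n_s=\bigoplus_{a,b\in\Cn}HF(L_a,L_b)$ carries the triangle product in $\Y$. This is also the product of \cite{Reza}, since for identity tangles the quilt used there is an ordinary triangle.

Each $L_a$ has a grading which is unique up to an integer shift. As in \cite[Section 4.1]{Reza}, the shifts are normalized by the following condition.
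\begin{itemize}
\item[(G)] If $c$ is obtained from $b$ by moving an arc $\{j,j+1\}$ past one adjacent endpoint, then the lowest degree in $HF(L_b,L_c)$ is one.
\end{itemize}
Such moves take any element of $\Cn$ to $\{1,2\},\{3,4\},\dots$, by moving innermost arcs to the left one after another. So (G) determines the grading of $H^n_s$. Our proof will also show that (G) can be satisfied.

We use the following standard facts about closed exact graded Lagrangians in $\Y$. For the first two see \cite[Sections 8 and 12]{Sei}.
\begin{itemize}
\item[(F1)] The product is associative and unital, and is bilinear for the cap action of $H^*(\Y)$. Hamiltonian isotopies induce isomorphisms of $H^*(\Y)$-modules.
\item[(F2)] (Poincar\'e duality.) For every nonzero $u\in HF(L,L')$ there is $v\in HF(L',L)$ with $uv\neq0$.
\item[(F3)] If $L$ and $L'$ meet cleanly along a connected manifold $C$, then $HF(L,L')\cong H^*(C)$ as graded $H^*(\Y)$-modules, up to a shift.
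\end{itemize}
The last is Po\'zniak's theorem \cite[Theorem 3.4.11]{Poz}. See \cite[Sections 3 and 4]{Sei2} for the grading and for the equality of local and global Floer cohomology in this situation. The module structure comes with the proof, which provides regular Floer data for which $u\mapsto u(\cdot,0)$ is a bijection from Floer strips to gradient lines of a Morse function on $C$. The cap action of $x$ counts strips with $u(0,0)$ on a cycle dual to $x$, so it becomes the Morse-theoretic product with $x|_C$.

\section{Results on the arc algebras}

\subsection{Uniqueness of the product}\label{rigid}

\begin{proposition}\label{unique}
Let $A=\bigoplus_{a,b\in\Cn}A_{ab}$ be the algebra of a graded $R$-linear category with object set $\Cn$, with products $A_{ab}\otimes A_{bc}\to A_{ac}$. Assume the following.
\begin{itemize}
\item[(i)] Each $A_{ab}$ is a free $R_{ab}$-module on one homogeneous generator $e_{ab}$.
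\item[(ii)] If $b,c$ are neighbours and $0\neq u\in A_{bc}$, then $uA_{cb}\neq0$.
\end{itemize}
Then the $R$-linear map $A\to H^n$ sending $e_{ab}$ to $1\otimes\dots\otimes1\in H_{ab}$ is an isomorphism of algebras. Moreover there are integers $s_a$ with $\deg e_{ab}=n-k(a,b)+s_b-s_a$.
\end{proposition}

\begin{proof}
A homogeneous element of $R$ other than $1$ is nilpotent, so $e_{aa}$ is the identity of $A_{aa}$. Let $b,c$ be neighbours as in \eqref{nb}, and put $\xi=x_i+x_j$.

\emph{Step 1: $e_{bc}e_{cb}=\xi e_{bb}$.} In characteristic two we can write $R_{bb}=R_{bc}[\xi]/(\xi^2)$. Since $\xi e_{bc}=0$, we have $e_{bc}e_{cb}=g\xi e_{bb}$ for some homogeneous $g\in R_{bc}$. Let $r$ be the nonzero element of top degree in $R_{bc}$. By (ii), $re_{bc}e_{cb}\neq0$. Hence $rg\neq0$, and so $g=1$.

\emph{Step 2: for every $a$,}
\begin{equation}\label{rule}
e_{ab}e_{bc}=\begin{cases}
e_{ac}&\text{if $i,j$ lie on different circles of $a\cup\bar b$,}\\
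\xi e_{ac}&\text{otherwise.}
\end{cases}
\end{equation}
By Section \ref{matchings}, exchanging $b$ and $c$ exchanges the two cases. So assume that we are in the first case, and write $e_{ab}e_{bc}=fe_{ac}$ and $e_{ac}e_{cb}=ge_{ab}$ with $f,g\in R$ homogeneous. Associativity and Step 1 give
\[
fg\,e_{ab}=\xi e_{ab}\neq0 .
\]
As $\deg\xi=2$, one of $f,g$ equals $1$. It is not $g$, because $\xi$ annihilates $e_{ac}$ but not $e_{ab}$. Thus $f=1$ and $ge_{ab}=\xi e_{ab}$, which proves both cases.

\emph{Step 3: if $a\neq c$, then $c$ has a neighbour $b$ which shares more arcs with $a$ than $c$ does, and for which the first case of \eqref{rule} applies.} Let $\{i,k\}$, with $i$ odd, be a shortest arc of $a$ that is not in $c$. The arcs of $a$ beneath it all belong to $c$. Apart from these arcs, $i$ and $k$ are consecutive. So replacing $\{i,l\},\{j,k\}\in c$ by $\{i,k\},\{j,l\}$ gives a crossingless matching $b$. It has gained an arc of $a$ and lost none. The circle of $a\cup\bar b$ through $i$ contains only $i$ and $k$, as required.

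\emph{Conclusion.} The algebra $H^n$ satisfies (i). It also satisfies (ii). Indeed, for neighbours $b,c$, right multiplication by $1\otimes\dots\otimes1\in H_{cb}$ is the identity on the factors of the $n-2$ common arcs and is $\Delta$ on the remaining factor, so it is injective. Hence \eqref{rule} holds in both algebras. Our bijection $A\to H^n$ therefore commutes with right multiplication by $e_{bc}$ for all neighbours $b,c$. By Step 3 and induction, each $e_{ac}$ with $a\ne c$ is the same product of such elements in both algebras. So the bijection is multiplicative.

Finally put $d_{ab}=\deg e_{ab}-n+k(a,b)$. The products \eqref{rule} are nonzero, so comparing degrees in the two algebras gives $d_{ac}=d_{ab}+d_{bc}$ for all $a$ and all neighbours $b,c$. Fix $o\in\Cn$ and set $s_b=d_{ob}$. Then $d_{bc}=s_c-s_b$ for neighbours, and hence for all pairs by Step 3.
\end{proof}

\subsection{Products of antidiagonals}\label{anti}

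Let $\X_\mu=(\PP^1)^\mu$. We represent its points by families $v=(v_p)_{p\in\mu}$ of nonzero row vectors in $\C^2$. Let $E(v)$ be the $2n\times2n$ matrix with rows
\[
(p^{n-1}v_p,\ \dots,\ pv_p,\ v_p),\qquad p\in\mu .
\]
Its determinant does not change when $\mu$ is translated.

\begin{lemma}\label{embed}
The equations $v_pM(p)=0$, $p\in\mu$, identify $\Y_\mu$ biholomorphically with the open subset $\{\det E\neq0\}$ of $\X_\mu$.
\end{lemma}

\begin{proof}
Let $M\in\Y_\mu$. The zeros of $\det M$ are simple, so $M(p)$ has rank one and determines the line of $v_p$. The rows of $E(v)$ are left eigenvectors of the companion matrix with distinct eigenvalues, so they are independent. Conversely, the equations say that $E(v)$ times the block column $(y_1,\dots,y_n)$ is the matrix with rows $p^nv_p$. If $E(v)$ is invertible they have a unique solution. Then $\det M$ is monic of degree $2n$ and vanishes on $\mu$. In particular $\operatorname{tr}y_1=\sum p=0$, and $M\in\Y_\mu$.
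\end{proof}

From now on we regard $\Y_\mu$ as a subset of $\X_\mu$. For a matching $\wp$ whose arcs have endpoints $p_j,q_j$ $(j=1,\dots,n)$, put
\[
\Lambda_\wp=\{v\in\X_\mu:\ v_{p_j}\perp v_{q_j}\text{ for all }j\}\cong(S^2)^n,
\]
where $\perp$ is Hermitian orthogonality. The antipodal map of $\PP^1$ reverses the area form, so $\Lambda_\wp$ is Lagrangian for the product Fubini--Study form $\omega_{FS}$. We call $\wp$ \emph{admissible} if $\Lambda_\wp\subset\Y_\mu$. We call it \emph{shrinkable} if its arcs have parametrizations $\delta_j:[0,1]\to\C$ such that the matching $\wp_t=\{\delta_j([0,t])\}$ is admissible for all $0<t\le1$.

Here is a test for admissibility. Let $v\in\Lambda_\wp$, and normalize $w_j=v_{q_j}$ to be a unit vector. An element of $\ker E(v)$ is the list of coefficients of a polynomial $P$ of degree less than $n$, with values in column vectors, such that $v_pP(p)=0$ for all $p\in\mu$. The conditions at the $p_j$ say that $P(p_j)\in\C w_j^*$, or equivalently that
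\[
\frac{P(z)}{\prod_j(z-p_j)}=\sum_j\frac{c_jw_j^*}{z-p_j}\qquad\text{for some }c\in\C^n .
\]
The conditions at the $q_l$ then say that $Nc=0$, where
\begin{equation}\label{N}
N_{ll}=1,\qquad N_{lj}=\frac{q_l-p_l}{q_l-p_j}\,w_lw_j^*\quad(j\neq l).
\end{equation}
So $\wp$ is admissible if and only if $N$ is invertible for all unit vectors $w_1,\dots,w_n$. This holds, for instance, if the arcs are short compared with their mutual distances, since $N$ is then close to the identity. Note that $N$ is invariant under the maps $z\mapsto\beta z+\gamma$. Note also that any $P$ as above satisfies
\begin{equation}\label{perp}
P(p_j)^*P(q_j)=0\qquad\text{for all }j.
\end{equation}

\begin{lemma}\label{circles}
For any $a,b\in\Cn$ there is an isotopy of the plane which takes both $a$ and $\bar b$ to shrinkable matchings.
\end{lemma}

\begin{proof}
By an isotopy we can replace $a\cup\bar b$ by any family of disjoint round circles with the same nesting, with the endpoints equally spaced on each circle. Parametrize all arcs counterclockwise with constant speed. We will choose the circles so that the matrices \eqref{N} of $a_t$ and of $\bar b_t$ are invertible for all $w$ and all $t\in[0,1]$. These matrices are continuous in $(t,w)$ and equal the identity at $t=0$.

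Suppose first that there is only one circle, and let $t>0$. For either matching we may assume that
\[
p_j=e^{2\pi\ii j/n},\qquad q_j=e^{\ii\theta}p_j,\qquad \theta=t\pi/n .
\]
Let $P(z)=\sum_{m<n}P_mz^m$ satisfy \eqref{perp}. Summing over $j$ gives
\[
\sum_{m=0}^{n-1}e^{\ii m\theta}\,|P_m|^2=0 .
\]
All the angles $m\theta$ lie in $[0,\pi)$, so $P=0$. Thus $N$ is invertible.

In general we place the circles one at a time, outer ones before inner ones. Choose a centre $z_0$ for the next circle in the required region of the complement of those already placed, and let its radius tend to zero. Split $N$ into blocks according to old and new arcs. The two diagonal blocks do not depend on the radius. They are invertible, by induction and by the case of one circle. The entries $N_{lj}$ with $l$ new and $j$ old tend to zero, and those with $l$ old and $j$ new stay bounded. All this is uniform on the compact set of pairs $(t,w)$. So a small enough radius works for both matchings.
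\end{proof}

\subsection{Comparison with the vanishing cycles}\label{compare}

Call a matching \emph{vertical} if its arcs are straight segments $[p_j,\bar p_j]$. Consider the antiholomorphic involution $\tau$ of $\Sn$ which acts on each coefficient by
\[
y_k\mapsto J\bar y_kJ^{-1},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
It permutes the entries of $y_k$ up to sign and conjugation. Hence it preserves $\psi$ and is an isometry. If $\mu=\bar\mu$, it preserves $\Y_\mu$ and acts there by
\begin{equation}\label{tau}
(\tau v)_{\bar p}=\bar v_pJ^{-1}.
\end{equation}
This vector spans the line orthogonal to $v_p$. So for vertical $\wp$, the fixed locus of $\tau$ in $\Y_\mu$ is $\Lambda_\wp\cap\Y_\mu$.

\begin{lemma}\label{vertical}
If $\wp$ is vertical, then $L_\wp=\Lambda_\wp$.
\end{lemma}

\begin{proof}
Both are closed connected manifolds of dimension $2n$, so it suffices to show that $\tau$ fixes $L_\wp$ pointwise. We follow the induction in Section \ref{SSreview}, shrinking each segment symmetrically to its midpoint. All the paths used can then be taken to consist of real polynomials, so parallel transport commutes with $\tau$. So does the substitution $M=(z-\nu)M'$, as $\nu$ is real. It remains to show that if $\tau$ fixes a critical point $x$ of $f$, then it fixes the stable manifold $W$ of $x$ pointwise. Here $f$ is defined by
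\[
\det M(z)=((z-\nu)^2+f)\prod_{j\geq2}(z-p_j)(z-\bar p_j).
\]

We have $f\circ\tau=\bar f$, so $\tau$ preserves $W$. If $\tau M=M$, then $M(\nu)$ has the form $\left(\begin{smallmatrix}\beta&\gamma\\-\bar\gamma&\bar\beta\end{smallmatrix}\right)$, which has nonnegative determinant. Hence $f\geq0$ on the fixed locus. The normal space to the critical set at $x$ is the sum $T\oplus\ii T$ of the $+1$ and $-1$ eigenspaces of $d\tau$. These are orthogonal both for the metric and for the Hessian of $\operatorname{Re}f$. The Hessian is nondegenerate and is nonnegative on $T$, so it is positive definite on $T$ and negative definite on $\ii T$. Therefore $T_xW=T$. An isometry of the connected manifold $W$ which fixes $x$ and $T_xW$ is the identity.
\end{proof}

\begin{proposition}\label{model}
Let $\wp,\wp'$ be shrinkable matchings with the same endpoints $\mu$. There is a diffeomorphism $\Psi$ of $\Y_\mu$, isotopic to the identity, such that $\Psi(\Lambda_\wp)$ and $\Psi(\Lambda_{\wp'})$ are Lagrangian for $\omega$, with
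\[
\Psi(\Lambda_\wp)\simeq L_\wp,\qquad \Psi(\Lambda_{\wp'})\simeq L_{\wp'} .
\]
\end{proposition}

\begin{proof}
Each of $\wp,\wp'$ is isotopic to a vertical matching through admissible matchings. First shrink the arcs. Then straighten them and move them into vertical position, keeping them short compared with their mutual distances. Let $B$ be the compact set of configurations of endpoints which occur in these two isotopies. Choose $\lambda$ so that all the corresponding submanifolds $\Lambda$ lie in $\{\psi<\lambda\}$.

On each fibre $\Y_\sigma$ the function
\[
\phi=\sum_{p\in\sigma}\log|v_p|^2-\log|\det E(v)|^2
\]
is well defined, and $-dd^c\phi=\omega_{FS}$ if the latter is suitably normalized. Choose a smooth convex nondecreasing function $h$ which is constant on $(-\infty,\lambda]$ and is the identity on $[\lambda+2,\infty)$. Choose a cutoff $\rho$ equal to $1$ on $(-\infty,\lambda+2]$ and to $0$ on $[\lambda+3,\infty)$. Put
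\[
\psi'=h(\psi)+\varepsilon\rho(\psi)\phi,\qquad\omega'=-dd^c\psi' .
\]
On $\{\psi\le\lambda+2\}$ we have $\omega'\geq\varepsilon\omega_{FS}$. On the compact set $\{\lambda+2\le\psi\le\lambda+3\}$ the form $\omega'$ tends to $\omega$ as $\varepsilon\to0$, and beyond it $\psi'=\psi$. So we can fix $\varepsilon>0$ such that $\omega'$ is K\"ahler on $\Y_\sigma$ for all $\sigma\in B$.

Apply Moser's argument to the linear path from $\omega'$ to $\omega$, using the compactly supported primitive $-d^c(\psi-\psi')$ of $\omega-\omega'$. It gives diffeomorphisms $\Psi_\sigma$ of $\Y_\sigma$ with $\Psi_\sigma^*\omega=\omega'$, which are isotopic to the identity and depend smoothly on $\sigma$. On $\{\psi<\lambda\}$ we have $\omega'=\varepsilon\omega_{FS}$. So along either isotopy, the $\Psi_\sigma(\Lambda)$ form a smooth family of Lagrangians for $\omega$.

At the vertical end, $\tau$ preserves $\phi$ by \eqref{tau}, and it preserves $\psi$. It therefore reverses the signs of $\omega$, $\omega'$ and the primitive, and preserves Moser's vector field. Thus $\Psi_\sigma$ preserves the fixed locus of $\tau$, and Lemma \ref{vertical} gives $\Psi_\sigma(\Lambda)=\Lambda=L$ at this end. Now transport each member of the family along the path to $\Y_\mu$. This gives a Lagrangian isotopy from $\Psi_\mu(\Lambda_\wp)$ to the transport of the Lagrangian of the vertical matching. By (S1) the latter is isotopic to $L_\wp$. The same holds for $\wp'$, so we take $\Psi=\Psi_\mu$.
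\end{proof}

\subsection{The isomorphism}\label{iso}

Restriction from $R=H^*((\PP^1)^{2n})$ to $H^*(\Y)$ makes $H^n_s$ an $R$-algebra, by (F1).

\begin{proposition}\label{module}
For all $a,b\in\Cn$ we have $HF(L_a,L_b)\cong R_{ab}$ as graded $R$-modules, up to a shift.
\end{proposition}

\begin{proof}
By (S2) we may replace $L_b$ by $L_{\bar b}$. Let $\wp,\wp'$ be the images of $a,\bar b$ under the isotopy of Lemma \ref{circles}, and let their endpoints $\mu$ keep the labels $1,\dots,2n$. Applying the antipodal map to the even factors of $\X_\mu$ turns $\Lambda_\wp$ and $\Lambda_{\wp'}$ into partial diagonals. So they meet cleanly along a submanifold $C\cong(S^2)^{k(a,b)}$, with one factor for each circle of $a\cup\bar b$. The class $x_i$ restricts to the generator of the factor whose circle contains $i$. Thus $H^*(C)=R_{ab}$.

Apply the map $\Psi$ of Proposition \ref{model}, followed by parallel transport back to $\Y$. By (S1) we obtain Lagrangians isotopic to $L_a$ and $L_{\bar b}$ which meet cleanly along the image of $C$. Both maps preserve the classes $x_i$, because as maps into $(\PP^1)^{2n}$ they are homotopic to the inclusion. The claim follows from (F1) and (F3).
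\end{proof}

\begin{theorem}\label{main}
For every $n$, the graded algebras $H^n_s$ and $H^n$ over $\Z/2$ are isomorphic.
\end{theorem}

\begin{proof}
Take $A_{ab}=HF(L_a,L_b)$, with any gradings on the $L_a$. Hypothesis (i) of Proposition \ref{unique} is Proposition \ref{module}, and hypothesis (ii) is (F2). This gives an isomorphism of algebras $H^n_s\to H^n$. After the gradings of the $L_a$ are shifted by the integers $s_a$, it preserves degrees. The lowest degree in $HF(L_b,L_c)$ is then $n-k(b,c)$, which equals one for neighbours. So the shifted gradings satisfy (G), and they give the grading of $H^n_s$ fixed in Section \ref{Hs}.
\end{proof}

\end{document}
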